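\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zh}{\hat{0}}
\newcommand{\oh}{\hat{1}}

\begin{document}

\title{Partial Factorization from the M\"obius Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Sagan extended Stanley's Partial Factorization Theorem to finite
lattices with a left-modular element and a generalized rank function. We
prove their theorem in a few lines, using only the recursion that defines
the M\"obius function. The proof reduces an argument of Greene to one sum,
and it shows that left-modularity can be deleted from the hypotheses. The
same method gives Liu and Sagan's other formula for the characteristic
polynomial, as well as Blass and Sagan's Total Factorization Theorem for
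LL lattices.
\end{abstract}

\section{Left-modularity and factorization}

Let $L$ be a finite lattice with least element $\zh$ and greatest element
$\oh$, and let $\delta$ be the Kronecker delta. The M\"obius function of
$L$ is defined by the recursion
\begin{equation}\label{rec}
\sum_{y\in[b,w]}\mu(b,y)=\delta(b,w)\qquad(b\le w).
\end{equation}
This equation determines $\mu(b,w)$ from the values at smaller elements.
So a function on an interval $[b,c]$ that satisfies it for every
$w\in[b,c]$ must equal $\mu(b,\cdot)$ there. We will need no other fact
about $\mu$. We abbreviate $\mu(y)=\mu(\zh,y)$ and
$\delta(w)=\delta(\zh,w)$, and put
\[
H(L)=\{y\in L:\mu(y)\ne0\},\qquad H(\zh,x)=H(L)\cap[\zh,x].
\]

\begin{defn}
\begin{enumerate}
\item An element $x\in L$ is \emph{left-modular} if
$z\vee(x\wedge w)=(z\vee x)\wedge w$ whenever $z\le w$.
\item A \emph{generalized rank function} is any map
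$\rho:L\to\mathbb{R}$ with $\rho(\zh)=0$.
\end{enumerate}
\end{defn}

In \cite{LS} a generalized rank function is given by its differences
$\rho(u,w)=\rho(w)-\rho(u)$ for $u\le w$, which is equivalent. Once $\rho$
is chosen, each interval has a \emph{characteristic polynomial}
\[
\chi([b,c],t)=\sum_{y\in[b,c]}\mu(b,y)\,t^{\rho(c)-\rho(y)}.
\]
The exponents need not be integers, so we regard $t$ as a positive real
variable.

A semimodular lattice is graded, and its ordinary rank function satisfies
\[
\rho(x\wedge y)+\rho(x\vee y)\le\rho(x)+\rho(y).
\]
In such a lattice $x$ is \emph{modular} exactly when equality holds for
all $y$, and this is equivalent to left-modularity \cite[p.~83]{Bir}.
We are concerned with the following theorem and its extension.

\begin{thm}[Partial Factorization Theorem, Stanley \cite{St71}]
\label{stanley}
For a geometric lattice $L$ with its ordinary rank function and a modular
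element $x$,
\begin{equation}\label{product}
\chi(L,t)=\chi([\zh,x],t)
\sum_{\substack{b\in H(L)\\ b\wedge x=\zh}}
\mu(b)\,t^{\rho(\oh)-\rho(x)-\rho(b)}.
\end{equation}
\end{thm}

\begin{thm}[{Liu and Sagan \cite[Theorem~2.6]{LS}}]\label{liusagan}
Let $\rho$ be a generalized rank function on $L$, and let $x$ be
left-modular. Suppose that, for each $b\in H(L)$ with $b\wedge x=\zh$,
\[
\rho(b\vee v)-\rho(b\vee u)=\rho(v)-\rho(u)
\quad\mbox{for all $u\le v$ in $H(\zh,x)\cup\{x\}$.}
\]
Then \eqref{product} holds.
\end{thm}

The only proof of Theorem~\ref{liusagan} known to us is the original one.
It characterizes left-modular elements by their complements and shows that
left-modularity passes to certain intervals. Crapo's Complementation
Theorem \cite{Cra} then gives a formula for $\chi$ as a sum. Finally, two
lemmas that transport $\mu$ and $\chi$ along join-preserving surjections
turn the sum into a product.

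For Theorem~\ref{stanley}, the shortest earlier proof we know is due to
Greene \cite{Gr73}; see \cite[Lecture~4]{St07} for an exposition. One
constructs the M\"obius algebra of $L$, finds its basis of orthogonal
idempotents, and factors the idempotent belonging to $\zh$. This
factorization is valid for every element of every finite lattice, and
Lemma~\ref{key} below is the same identity read one coefficient at a time.
A version for atomistic lattices appears in work of Ravagnani
\cite[Theorem~2.5]{Rav}, who also deduces Stanley's theorem from it.

Our aim is to prove Theorem~\ref{liusagan} from \eqref{rec} alone. The
identity we use, and the cancellation behind it, are Greene's. But we
dispense with the algebra, its idempotents, and M\"obius inversion, and
simply check the recursion. (This way of recognizing $\mu$ is standard;
compare \cite{BS} and the summation condition of \cite{HS}.) We then
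observe that the identity leads straight to Theorem~\ref{liusagan}, with
none of the intermediate steps of \cite{LS} and without using
left-modularity. We have not seen this consequence recorded.

The whole proof consists of Lemma~\ref{key} and Theorem~\ref{main} in the
next section, where we also derive Liu and Sagan's sum formula.
Section~\ref{pent} shows by an example that Theorem~\ref{main} is strictly
stronger than Theorem~\ref{liusagan}. The last section treats total
factorization.

The sum formula and total factorization do involve left-modularity, but
only through the following special case of \cite[Theorem~1.4]{LS}.

\begin{lem}\label{squeeze}
If $x$ is left-modular, $z\le w\le z\vee x$, and $x\wedge w=\zh$, then
$w=z$.
\end{lem}

\begin{proof}
We have $w=(z\vee x)\wedge w=z\vee(x\wedge w)=z$.
\end{proof}

\section{Two formulae for the characteristic polynomial}

Both formulae come from one identity, which holds for an arbitrary
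element $x$.

\begin{lem}[Greene \cite{Gr73}]\label{key}
For all $x,y\in L$,
\[
\mu(y)=\sum_{\substack{v\le x,\ b\wedge x=\zh\\ b\vee v=y}}\mu(b)\,\mu(v).
\]
\end{lem}

\begin{proof}
Call the right side $\nu(y)$. Since $b\vee v\le w$ exactly when $b\le w$
and $v\le w$,
\[
\sum_{y\le w}\nu(y)=
\Biggl(\,\sum_{v\le x\wedge w}\mu(v)\Biggr)
\Biggl(\,\sum_{b\le w,\ b\wedge x=\zh}\mu(b)\Biggr).
\]
If $x\wedge w\ne\zh$, then the first factor is $0$, and so is $\delta(w)$.
If $x\wedge w=\zh$, then the first factor is $1$ and every $b\le w$ has
$b\wedge x=\zh$, so the second factor is $\delta(w)$. Thus $\nu$ satisfies
the recursion for $\mu$.
\end{proof}

Multiplying by $t^{\rho(\oh)-\rho(y)}$ and summing over $y$ gives
\begin{equation}\label{double}
\chi(L,t)=\sum_{\substack{b\in H(L)\\ b\wedge x=\zh}}\mu(b)
\sum_{v\le x}\mu(v)\,t^{\rho(\oh)-\rho(b\vee v)}.
\end{equation}
Our main result follows at once.

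\begin{thm}\label{main}
Let $\rho$ be a generalized rank function on $L$, and let $x$ be any
element of $L$. Suppose that
\begin{equation}\label{add}
\rho(b\vee v)=\rho(b)+\rho(v)
\end{equation}
for all $v\in H(\zh,x)$ and all $b\in H(L)$ with $b\wedge x=\zh$. Then
\eqref{product} holds. In particular, Theorem~\ref{liusagan} is true.
\end{thm}

\begin{proof}
By \eqref{add}, the inner sum in \eqref{double} is
\[
t^{\rho(\oh)-\rho(x)-\rho(b)}\sum_{v\le x}\mu(v)\,t^{\rho(x)-\rho(v)}
=t^{\rho(\oh)-\rho(x)-\rho(b)}\,\chi([\zh,x],t),
\]
which gives \eqref{product}. The hypothesis of Theorem~\ref{liusagan},
taken with $u=\zh$, contains \eqref{add}.
\end{proof}

The other main result of \cite{LS} assumes left-modularity but places no
condition on $\rho$. It comes from evaluating the same inner sum in a
different way.

\begin{thm}[{Liu and Sagan \cite[Theorem~2.3]{LS}}]\label{sum}
For any generalized rank function $\rho$ and any left-modular $x\in L$,
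\begin{equation}\label{sumeq}
\chi(L,t)=\sum_{\substack{b\in H(L)\\ b\wedge x=\zh}}
\mu(b)\,t^{\rho(\oh)-\rho(b\vee x)}\,\chi([b,b\vee x],t).
\end{equation}
\end{thm}

\begin{proof}
Fix $b$ with $b\wedge x=\zh$. For $y\in[b,b\vee x]$, let $\nu(y)$ be the
sum of $\mu(v)$ over all $v\le x$ with $b\vee v=y$. If $w\in[b,b\vee x]$,
then
\[
\sum_{y\in[b,w]}\nu(y)=\sum_{v\le x\wedge w}\mu(v)
=\delta(x\wedge w)=\delta(b,w),
\]
where the last step uses Lemma~\ref{squeeze} with $z=b$. Hence
$\nu(y)=\mu(b,y)$. Grouping the terms of the inner sum in \eqref{double}
by the value of $b\vee v$ therefore gives
$t^{\rho(\oh)-\rho(b\vee x)}\chi([b,b\vee x],t)$.
\end{proof}

Stanley's theorem, in the wider form of \cite[Corollary~2.7]{LS}, needs
only a well-known rank computation.

\begin{cor}
If $x$ is a modular element of a semimodular lattice $L$, then
\eqref{product} holds for the ordinary rank function.
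\end{cor}

\begin{proof}
Let $v\le x$ and $b\wedge x=\zh$. The elements $b$ and $b\vee v$ have the
same join with $x$. Subtracting the two equations given by the modularity
of $x$, we get
\[
\rho(b\vee v)-\rho(b)=\rho(x\wedge(b\vee v))\ge\rho(v).
\]
The opposite inequality holds by semimodularity, so \eqref{add} is
satisfied.
\end{proof}

\section{The Pentagon}\label{pent}

Left-modularity can be dropped from Theorem~\ref{liusagan}, but it cannot
be dropped from Theorem~\ref{sum}. One small lattice illustrates both
points.

Let $L$ be the pentagon, with maximal chains $\zh<a<c<\oh$ and
$\zh<x<\oh$, and let $\rho(y)$ be the number of atoms $\le y$. Then
\[
\begin{array}{c|rrrrr}
y&\zh&a&c&x&\oh\\ \hline
\rho(y)&0&1&1&1&2\\
\mu(y)&1&-1&0&-1&1
\end{array}
\]
The element $x$ is not left-modular, because $a\vee(x\wedge c)=a$ while
$(a\vee x)\wedge c=c$. However, the only $b\in H(L)$ with $b\wedge x=\zh$
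are $\zh$ and $a$, and $\rho(a\vee x)=\rho(a)+\rho(x)$. So
Theorem~\ref{main} applies and gives
\[
\chi(L,t)=(t-1)(t-1),
\]
in agreement with the table.

On the other hand, $\chi([a,\oh],t)=t-t=0$, so the right side of
\eqref{sumeq} is $t(t-1)$. Thus the sum formula, through which the proof
in \cite{LS} passes, can fail under the hypotheses of Theorem~\ref{main}.

\section{Transversals and Total Factorization}

Blass and Sagan \cite{BS} extended Stanley's factorization theorem for
semimodular supersolvable lattices \cite{St72} to LL lattices. Two
inductive proofs of their result are given in \cite{LS}. We show that it
too follows directly from \eqref{rec} and Lemma~\ref{squeeze}.

Fix a maximal chain $\zh=x_0<x_1<\dots<x_n=\oh$. The \emph{level} $A_i$
consists of the atoms $a$ with $a\le x_i$ and $a\not\le x_{i-1}$. The
\emph{level condition} says that
\[
a\not\le b_1\vee\dots\vee b_k
\]
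whenever $a,b_1,\dots,b_k$ are atoms whose levels strictly increase in
this order. If the level condition holds and every $x_i$ is left-modular,
then $L$ with this chain is an \emph{LL lattice}. Its generalized rank
$\rho(y)$ is the number of levels containing an atom $\le y$. A
\emph{transversal} is a set of atoms, possibly empty, with at most one
member in each level.

Both parts of the next lemma follow from Blass and Sagan's theory of NBB
sets \cite{BS}. The product in its proof is the one used by Hallam and
Sagan \cite{HS} and by Hallam \cite{Hal}, who work with quotient posets.

\begin{lem}\label{trans}
In an LL lattice the following hold.
\begin{enumerate}
\item For every $y$, we have $\mu(y)=\sum(-1)^{|T|}$, summed over the
transversals $T$ with $\bigvee T=y$.
\item Every transversal $T$ satisfies $\rho(\bigvee T)=|T|$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, sum the proposed formula over all $y\le w$. The result
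is $\prod_i(1-N_i)$, where $N_i$ is the number of atoms of $A_i$ that are
$\le w$. This product is $1$ when $w=\zh$. If $w\ne\zh$, take the least
$i$ with $N_i>0$, and choose $a\in A_i$ with $a\le w$. Then
$x_{i-1}\wedge w$ is above no atom and so equals $\zh$. Since $x_i$ covers
$x_{i-1}$,
\[
a\le w\wedge x_i\le x_i=a\vee x_{i-1}.
\]
Lemma~\ref{squeeze}, applied with the left-modular element $x_{i-1}$, gives
$w\wedge x_i=a$. Hence $N_i=1$ and the product vanishes, as \eqref{rec}
requires.

For the second part, we must show that a level $A_i$ disjoint from $T$
contains no atom $a\le\bigvee T$. Suppose that it does. Let $z$ be the join
of the members of $T$ in levels higher than $i$, and put $w=a\vee z$. The
remaining members of $T$ are $\le x_{i-1}$, so $z\le w\le z\vee x_{i-1}$.
By the level condition, no atom of level lower than $i$ is $\le w$, and so
$x_{i-1}\wedge w=\zh$. Lemma~\ref{squeeze} gives $w=z$. Thus $a\le z$,
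contrary to the level condition.
\end{proof}

\begin{thm}[Total Factorization Theorem, Blass and Sagan \cite{BS}]
For an LL lattice $L$,
\[
\chi(L,t)=\prod_{i\,:\,A_i\ne\emptyset}(t-|A_i|).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{trans}, $\chi(L,t)=\sum_T(-1)^{|T|}t^{\rho(\oh)-|T|}$, summed
over all transversals. Since $\rho(\oh)$ is the number of nonempty levels,
this is the expansion of the product.
\end{proof}

\end{document}
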